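\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M_\theta}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\dz}[1]{\|#1\|_{\Z}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Traces of Sobolev projections on the noncommutative torus and gap labelling without a gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
{\bf Abstract.} For irrational $\theta$, the traces of continuous projections on the noncommutative torus form the set $(\Z+\theta\Z)\cap[0,1]$, while the traces of measurable projections fill $[0,1]$. We determine the set of traces of projections of Sobolev class $H^s$ for every $s>0$ and every irrational $\theta$. In particular, for $0<s<1$ this set is contained in $\Z+\theta\Z$ if and only if $|\theta-p/q|\ge cq^{-1/(1-s)}$ for some $c>0$ and all fractions $p/q$. Thus the critical smoothness for gap labelling is $1-1/\mu(\theta)$, where $\mu(\theta)$ is the irrationality exponent. The proofs rest on an estimate of the distance from $q\tau(P)$ to $\Z$ in terms of the Fourier coefficients of a projection $P$.

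\medskip

\begin{center}
{\bf\large Traces des projecteurs de Sobolev sur le tore non commutatif}
\end{center}

\medskip

{\bf R\'esum\'e.} Pour tout $\theta$ irrationnel et tout $s>0$, nous d\'eterminons l'ensemble des traces des projecteurs de classe $H^s$ sur le tore non commutatif. Pour $0<s<1$, cet ensemble est contenu dans $\Z+\theta\Z$ si et seulement s'il existe $c>0$ tel que $|\theta-p/q|\ge cq^{-1/(1-s)}$ pour toute fraction $p/q$. La r\'egularit\'e critique est donc $1-1/\mu(\theta)$, o\`u $\mu(\theta)$ est l'exposant d'irrationalit\'e de $\theta$.
\par}

\section{\bf Introduction}

This note is concerned with the values that the trace can take on nonsmooth projections on the noncommutative torus. Let $\theta\in(0,1)$ be irrational and let $\T=\R/\Z$. Recall that the von Neumann algebra $\M$ is generated by $L^\infty(\T)$ and a unitary $V$ such that $Vf(x)V^*=f(x-\theta)$. Its trace is $\tau(\sum f_jV^j)=\int_\T f_0$. We put $U=e^{2\pi ix}$ and $W(k)=e^{-\pi i\theta k_1k_2}U^{k_1}V^{k_2}$ for $k\in\Z^2$, so that
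\begin{equation}\label{weyl}
W(k)W(l)=e^{\pi i\theta(k_1l_2-k_2l_1)}W(k+l).
\end{equation}
The Fourier coefficients of $X$ are $\widehat X(k)=\tau(XW(k)^*)$, and $\|X\|_p=\tau(|X|^p)^{1/p}$. The Sobolev space $H^s$ consists of those $X\in L^2(\M)$ for which
$$
[X]_s^2=\sum_{k\in\Z^2}|k|^{2s}|\widehat X(k)|^2<\infty ;
$$
its norm is $\|X\|_2+[X]_s$. See \cite{XXY} for the theory of these spaces. We denote by $\alpha_h$, $h\in\R^2$, the automorphisms $W(k)\mapsto e^{2\pi ik\cdot h}W(k)$, and by $\delta_1,\delta_2$ their generators.

It was shown by Rieffel \cite{R} and by Pimsner and Voiculescu \cite{PV1,PV2} that the traces of projections in the $C^*$-algebra $A_\theta$ generated by $U$ and $V$ form the set $(\Z+\theta\Z)\cap[0,1]$. This is the gap labelling theorem for electrons on a lattice in a magnetic field of flux $\theta$. For smooth projections $P$ one has more precisely
\begin{equation}\label{tknn}
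\Ch(P)\in\Z\quad\mbox{and}\quad\tau(P)-\theta\Ch(P)\in\Z,\qquad\mbox{where}\quad
\Ch(P)=\frac{i}{2\pi}\tau\big(P[\delta_1P,\delta_2P]\big);
\end{equation}
see \cite{C,PV2}, and \cite{TKNN,DAZ} for the physical meaning. On the other hand, every number in $[0,1]$ is the trace of a projection in $\M$.

If the Fermi level does not lie in a spectral gap, the Fermi projection need not belong to $A_\theta$, and its regularity has to be measured in integral norms. Bellissard, van Elst and Schulz-Baldes \cite{BES} proved that the Chern number remains an integer for projections of class $H^1$. Index theorems in Sobolev and Besov classes were later obtained in \cite{SS}. However, these theorems do not restrict the trace, and the following problem arises: {\it how smooth does a projection have to be for gap labelling to hold, and what are the possible traces when it fails?}

For $s>1$ we have $H^s\subset A_\theta$, and so the classical theorem applies. We have not found the problem posed in this generality in the literature, and we know of no earlier restriction on the trace for any $s\le1$. The borderline cases appear in other questions. In \cite{CLPV} the theorem on traces in $A_\theta$ is used to obtain a Balian--Low type theorem, whose Sobolev version is left open there. The condition $P\in H^{1/2}$ is exactly the area law for the fluctuations of the particle number; see \cite{PS} for a survey of area laws for free fermions.

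We solve the problem for all $s$ and all irrational $\theta$. It turns out that for $1/2\le s<1$ the answer depends on the arithmetic of $\theta$: the possible traces are the points of $[0,1]$ in an explicit group $\Gamma_s(\theta)$ defined in terms of the continued fraction of $\theta$. For almost every $\theta$, gap labelling holds in $H^s$ for all $s>1/2$, that is, well below the exponent $1$ at which the formula for the Chern number makes sense. It holds in $H^{1/2}$ if and only if $\theta$ is badly approximable. For Liouville numbers it fails for every $s<1$.

In \S~2 we obtain an inequality that compares the trace of an arbitrary projection with the fractions of a given denominator. In \S~3 we deduce that the traces of projections of class $H^s$ lie in $\Gamma_s(\theta)$, while in \S~4 we show that there are no other restrictions. In \S~5 we find the critical exponent and extend \eqref{tknn} to $H^1$.

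Throughout, $\dz{y}$ is the distance from $y$ to $\Z$, $\tr$ is the unnormalized matrix trace, and $\|\cdot\|_{\bS_p}$ is the Schatten--von Neumann norm. The positive constants $c$ and $C$ may depend on $s$; unless stated otherwise, they depend on nothing else.

\section{\bf Traces of projections and rational approximations of $\theta$}

For $X\in L^2(\M)$ and $t>0$ we put
$$
D_X(t)=\sum_{k\in\Z^2}|\widehat X(k)|^2\big(1-e^{-\pi t|k|^2}\big).
$$
This is a nondecreasing function of $t$, and termwise integration gives
\begin{equation}\label{Dint}
\int_0^\infty D_X(t)\,\frac{dt}{t^{1+s}}=c\,[X]_s^2,\qquad 0<s<1.
\end{equation}

\begin{thm}\label{key}
There is an absolute constant $C$ such that
\begin{equation}\label{keyin}
\dz{q\tau(P)}\le C\Big(qD_P(t)+\frac{D_P(t)^2}{t}\Big)
\end{equation}
for every projection $P\in\M$, every fraction $p/q$ in lowest terms, and every $t\ge|\theta-p/q|$.
\end{thm}

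To prove the theorem, we replace $P$ with a matrix function on the ordinary torus. Let $u$ and $v$ be unitary $q\times q$ matrices with $uv=e^{2\pi ip/q}vu$, and let $w(k)=e^{-\pi ik_1k_2p/q}u^{k_1}v^{k_2}$. These matrices satisfy \eqref{weyl} with $p/q$ in place of $\theta$. For $X\in\M$ put
$$
a_X(x)=\sum_{k\in\Z^2}\widehat X(k)e^{-\pi t|k|^2/2}e^{2\pi ik\cdot x}w(k),\qquad x\in\T^2.
$$
The idea of changing the flux by tensoring with Weyl operators and applying a Gaussian state is known from the study of spectra of magnetic operators, cf.\ \cite{B}.

\begin{lem}\label{pos}
If $t\ge|\theta-p/q|$ and $X\ge0$, then $a_X(x)\ge0$ for all $x$.
\end{lem}

\begin{proof}
Let $\Delta=\theta-p/q$. Increasing $t$ amounts to convolving $a_X$ with a Gaussian, so we may assume that $t=|\Delta|$. The unitary operators
$$
(z(k)f)(y)=e^{-\pi i\Delta k_1k_2}e^{2\pi ik_1y}f(y-\Delta k_2)
$$
on $L^2(\R)$ satisfy \eqref{weyl} with $\Delta$ in place of $\theta$. If $\Omega$ is the unit vector proportional to $e^{-\pi y^2/t}$, then $(z(k)\Omega,\Omega)=e^{-\pi t|k|^2/2}$. Hence $W(k)\mapsto e^{2\pi ik\cdot x}w(k)\otimes z(k)$ is a $*$-representation of the algebra of trigonometric polynomials, and $X\mapsto a_X(x)$ is its compression to $\mathbb C^q\otimes\Omega$. Thus $a_{Y^*Y}(x)\ge0$ for every trigonometric polynomial $Y$.

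Now let trigonometric polynomials $Y_m$ tend to $X^{1/2}$ in $L^2(\M)$. Then $Y_m^*Y_m\to X$ in $L^1(\M)$, so the Fourier coefficients converge uniformly in $k$. Therefore $a_{Y_m^*Y_m}(x)\to a_X(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Put $a=a_P$, $\rho=\tau(P)$ and $D=D_P(t)$. All integrals below are taken over $\T^2$. The function $a$ is smooth, and Lemma \ref{pos} applied to $P$ and $1-P$ shows that $0\le a\le1$. Since $\rho=\sum|\widehat P(k)|^2$ and $ye^{-y}\le1-e^{-y}$, Parseval's formula gives
\begin{equation}\label{pars}
\int\tr a=q\rho,\qquad\int\tr(a-a^2)=qD,\qquad
\int\sum_{j=1}^2\tr\big((\partial_ja)^2\big)\le\frac{4\pi qD}t.
\end{equation}

Let $F(\lambda)=3\lambda^2-2\lambda^3$. For $0\le\lambda\le1$ we have
$$
|F(\lambda)-\lambda|\le\lambda(1-\lambda),\qquad
\dz{F(\lambda)}\le2\lambda(1-\lambda),\qquad
F'(\lambda)^2\le9\lambda(1-\lambda).
$$
Put $g=\tr F(a)$ and $g_0=\int g$. The first two inequalities imply that
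\begin{equation}\label{near}
|g_0-q\rho|\le qD\qquad\mbox{and}\qquad\int\dz g\le2qD.
\end{equation}
Next, $\partial_jg=\tr(F'(a)\partial_ja)$. By the third inequality, \eqref{pars} and the Cauchy--Schwarz inequality,
$$
\int|\nabla g|\le3(qD)^{1/2}(4\pi qD/t)^{1/2}\le CqDt^{-1/2}.
$$

We have $w(l)w(k)w(l)^*=e^{2\pi i(l_1k_2-l_2k_1)p/q}w(k)$. As $p$ and $q$ are coprime, it follows that $a(x+y)$ is unitarily equivalent to $a(x)$ whenever $y\in q^{-1}\Z^2$. So $G(x)=g(x/q)$ is a function on $\T^2$. The Sobolev--Poincar\'e inequality $\|G-\int G\|_{L^2(\T^2)}\le C\|\nabla G\|_{L^1(\T^2)}$ now gives
\begin{equation}\label{var}
\int|g-g_0|^2\le Cq^{-2}\Big(\int|\nabla g|\Big)^2\le C\frac{D^2}t.
\end{equation}
Finally, since $|e^{iy}-1-iy|\le y^2/2$ and $\int(g-g_0)=0$,
\begin{align*}
4\dz{g_0}\le|e^{2\pi ig_0}-1|
&\le\Big|\int\big(e^{2\pi ig}-1\big)\Big|+\Big|\int\big(e^{2\pi i(g-g_0)}-1\big)\Big|\\
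&\le2\pi\int\dz g+2\pi^2\int|g-g_0|^2.
\end{align*}
It remains to apply \eqref{near} and \eqref{var}.
\end{proof}

\section{\bf Traces of projections of class $H^s$ with $1/2\le s<1$}

Let $a_n$ be the partial quotients and $p_n/q_n$ the convergents of $\theta$, starting with $p_0/q_0=0/1$. Put $\e_n=(-1)^n(q_n\theta-p_n)$. Recall (see \cite{K}) that $\e_0=\theta>\e_1>\dots>0$, that $q_np_{n+1}-q_{n+1}p_n=(-1)^n$, and that
\begin{equation}\label{cf}
q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad\e_{n-1}=a_{n+1}\e_n+\e_{n+1},\qquad q_{n+1}\e_n+q_n\e_{n+1}=1.
\end{equation}
In particular, $1/(2q_{n+1})<\e_n<1/q_{n+1}$, $q_{n+2}\ge2q_n$ and $\e_{n+2}\le\e_n/2$.

\medskip

{\bf Definition.} {\it Put $\kappa_s(b)=|b|^s$ for $1/2<s<1$ and $\kappa_{1/2}(b)=|b|^{1/2}\log(1+|b|)$. For $1/2\le s<1$ we denote by $\Gamma_s(\theta)$ the set of numbers
$$
m+\sum_{n\ge0}b_n\e_n,
$$
where $m$ and $b_n$ are integers such that}
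\begin{equation}\label{cost}
\sum_{n\ge0}\kappa_s(b_n)\,q_n^sq_{n+1}^{s-1}<\infty.
\end{equation}

Since $s\ge1/2$, we have $(|b_n|q_n\e_n)^s\le|b_n|^sq_n^sq_{n+1}^{s-1}$. Thus \eqref{cost} implies that
\begin{equation}\label{small}
|b_n|q_n\e_n\to0,
\end{equation}
and the series $\sum b_n\e_n$ converges absolutely. Clearly, $\Gamma_s(\theta)$ is a group that contains $\Z+\theta\Z$.

\begin{thm}\label{nec}
Let $1/2\le s<1$. If $P$ is a projection of class $H^s$, then $\tau(P)\in\Gamma_s(\theta)$ and $\dz{q_n\tau(P)}\to0$.
\end{thm}

The expansion used in the proof is a signed form of the Ostrowski expansion. Its relation to the numbers $\dz{q_n\rho}$ is classical, see \cite{L,KL}.

\begin{proof}
Put $\rho=\tau(P)$, $D=D_P$ and
$$
R_P(t)=\int_0^tD(r)\,\frac{dr}{r^{1+s}}.
$$
By \eqref{Dint}, $R_P(t)\to0$ as $t\to0$. Since $D$ is nondecreasing, $D(t)\le Ct^sR_P(2t)$.

{\it Step 1. The expansion of $\rho$.} Write $q_n\rho=r_n+\eta_n$, where $r_n$ is an integer and $|\eta_n|\le1/2$. Theorem \ref{key} for $p_n/q_n$ and $t=q_n^{-2}$ gives
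\begin{equation}\label{eta}
|\eta_n|\le C\big(R_P(2q_n^{-2})+R_P(2q_n^{-2})^2\big)\to0.
\end{equation}
Fix $N$ such that $|\eta_n|\le1/20$ for $n\ge N$. For $n>N$ put
$$
b_n=r_{n+1}-a_{n+1}r_n-r_{n-1}=a_{n+1}\eta_n+\eta_{n-1}-\eta_{n+1}.
$$
These numbers are integers. By \eqref{cf}, the numbers $\sigma_n=\e_n\eta_{n+1}+\e_{n+1}\eta_n$ satisfy
$$
\rho=r_{n+1}\e_n+r_n\e_{n+1}+\sigma_n\qquad\mbox{and}\qquad\sigma_{n-1}-\sigma_n=b_n\e_n.
$$
As $\sigma_n\to0$, we obtain
\begin{equation}\label{exp}
\rho=r_{N+1}\e_N+r_N\e_{N+1}+\sum_{n>N}b_n\e_n.
\end{equation}
Hence it suffices to prove that
\begin{equation}\label{digit}
\kappa_s(b_n)\,q_n^sq_{n+1}^{s-1}\le C\int_{I_n}D(t)\,\frac{dt}{t^{1+s}},\qquad I_n=[q_{n+1}^{-2},q_n^{-2}],\quad n>N.
\end{equation}

We may assume that $b_n\ne0$. Let us write $b=|b_n|$, $\eta=|\eta_n|$, $a=a_{n+1}$, $q=q_n$ and $Q=q_{n+1}$. By the definition of $b_n$, we have $a\eta\ge b-1/10\ge0.9\,b$. Since $\eta\le1/20$ and $a\le Q/q$, it follows that
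\begin{equation}\label{sizes}
18b\le a\le Q/q\qquad\mbox{and}\qquad\eta\ge0.9\,bq/Q.
\end{equation}

{\it Step 2. The case $s=1/2$.} Let $1/(qQ)\le t\le2b/(qQ)$. Then $t\in I_n$ by \eqref{sizes}, and $t\ge|\theta-p_n/q|$. By Theorem \ref{key},
$$
0.9\,bq/Q\le\eta\le C\big(qD(t)+D(t)^2/t\big).
$$
Consequently, $D(t)\ge c\min\{b/Q,\,(bqt/Q)^{1/2}\}$. For the values of $t$ in question, $(bqt/Q)^{1/2}\le\sqrt2\,b/Q$, and so $D(t)\ge c(bqt/Q)^{1/2}$. Integrating, we get
$$
\int_{I_n}D(t)\,\frac{dt}{t^{3/2}}\ge c\,(bq/Q)^{1/2}\log(2b),
$$
which proves \eqref{digit}.

{\it Step 3. The case $s>1/2$.} Here we apply Theorem \ref{key} to an intermediate fraction rather than to a convergent. Let $j=\lceil1/(4\eta)\rceil$. Then
$$
1/4\le j\eta\le3/10,\qquad j+1\le1/(2\eta),\qquad j\le a/3.6+1\le a/2.
$$
Put $p_*=p_{n+1}-jp_n$ and $q_*=Q-jq$. These integers are coprime because $qp_*-q_*p_n=\pm1$, and $Q/2\le q_*\le Q$. Moreover,
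$$
\Big|\theta-\frac{p_*}{q_*}\Big|=\frac{\e_{n+1}+j\e_n}{q_*}\le\frac{2(j+1)}{Q^2}\le t_*,\qquad\mbox{where}\quad t_*=\frac1{\eta Q^2}.
$$
On the other hand, $q_*\rho\equiv\eta_{n+1}-j\eta_n\pmod1$, and $1/5\le|\eta_{n+1}-j\eta_n|\le7/20$. Theorem \ref{key} therefore yields
$$
1/5\le\dz{q_*\rho}\le C\big(QD(t_*)+Q^2D(t_*)^2\big),
$$
whence $D(t_*)\ge c/Q$. By \eqref{sizes}, $t_*\le1/(0.9\,bqQ)$ and $[t_*,2t_*]\subset I_n$. Thus
$$
\int_{I_n}D(t)\,\frac{dt}{t^{1+s}}\ge cD(t_*)t_*^{-s}\ge c\,b^sq^sQ^{s-1}.
$$
This proves \eqref{digit} and the theorem.
\end{proof}

\section{\bf Projections of class $H^s$ with prescribed trace}

We show in this section that Theorem \ref{nec} cannot be improved.

\begin{thm}\label{suf}
Let $1/2\le s<1$. Every number in $\Gamma_s(\theta)\cap[0,1]$ is the trace of a projection of class $H^s$.
\end{thm}

We use the standard formula
\begin{equation}\label{gag}
\int_{\R^2}\|\alpha_hX-X\|_2^2\,\frac{dh}{|h|^{2+2s}}=c\,[X]_s^2,\qquad0<s<1,
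\end{equation}
which follows from Parseval's formula.

\begin{lem}\label{orth}
If $e_n$ are mutually orthogonal projections and $0<s<1$, then $[\sum e_n]_s^2\le\sum[e_n]_s^2$.
\end{lem}

\begin{proof}
For a projection $E$ we have $\|\alpha_hE-E\|_2^2=2\tau(E)-2\tau(E\,\alpha_hE)$. If $E=\sum e_n$, then $\tau(E\,\alpha_hE)\ge\sum\tau(e_n\,\alpha_he_n)$, because the omitted terms are nonnegative. It remains to use \eqref{gag}.
\end{proof}

Our projections are built from kernels, in the spirit of Rieffel's construction \cite{R}. Suppose that $0<\e<1$ and $\e\equiv\nu\theta\pmod1$ for an integer $\nu$. Let $J\subset\R$ be a closed interval of length less than $1$; we also regard it as an arc of $\T$. For a bounded Borel function $K$ on $\R^2$ that vanishes outside $J\times J$, put
$$
\Op K=\sum_{j\in\Z}K(x,x-j\e)V^{\nu j}\in\M,\qquad
K^{(x)}=\big(K(y,z)\big)_{y,z\in J\cap(x+\e\Z)},\quad0\le x<\e.
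$$
Both the sum and the matrices are finite. Since $V^\nu f(x)V^{-\nu}=f(x-\e)$, products and adjoints of the operators $\Op K$ correspond to products and adjoints of the matrices $K^{(x)}$. Also, $\tau(\Op K)=\int_0^\e\tr K^{(x)}dx$. Polynomial approximation then gives
\begin{equation}\label{Lp}
\|\Op K\|_p^p=\int_0^\e\|K^{(x)}\|_{\bS_p}^p\,dx,\qquad p=1,2.
\end{equation}
If $K(y,z)=\sum\psi_i(y)\overline{\psi_i(z)}$ is a finite sum in which the $\psi_i$ are Lipschitz functions on $\R$ vanishing outside $J$, then $\Op K\in H^1$ and
\begin{equation}\label{der}
\delta_1\Op K=\Op\big((\partial_y+\partial_z)K\big),\qquad
\delta_2\Op K=\frac{2\pi i\nu}\e\Op\big((y-z)K\big).
\end{equation}

The projection in the next lemma is a compactly supported substitute for the projection onto the first $b$ eigenfunctions of the harmonic oscillator. The Sobolev regularity of the latter projection was studied in \cite{La}.

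\begin{lem}\label{drop}
Let $1/2\le s<1$, let $b$ and $q$ be positive integers, and let $\e>0$ satisfy $\e\equiv\pm q\theta\pmod1$ and $bq\e\le1/4$. Then for every arc $I\subset\T$ of length $1/q$ there is a projection $e\le\mathbf1_I$ in $\M$ such that
$$
\tau(e)=b\e\qquad\mbox{and}\qquad[e]_s^2\le C\kappa_s(b)\,q^s\e^{1-s}.
$$
\end{lem}

\begin{proof}
Put $M=\lceil(b/(q\e))^{1/2}\rceil$, $\ell=M\e$ and $L=(bq/\e)^{1/2}$. By the hypothesis, $(b/(q\e))^{1/2}\ge2b$, and so
\begin{equation}\label{param}
M\ge2b,\qquad\ell\le3/(4q),\qquad b/\ell\le L,\qquad qM\le3L/2.
\end{equation}
Applying an automorphism $\alpha_h$, we may assume that $I$ contains $J=[-\ell/2,\ell/2]$.

{\it Step 1. The construction.} For $y\in J$ we use the variable $u=\pi y/\ell$. Let $\mathcal G_m\subset L^2(J)$ be the linear span of the functions $e^{iju}$, $j=-m,-m+2,\dots,m$. Consider the spaces
$$
\mathcal V=\cos^bu\cdot\mathcal G_{b-1}\ \subset\ \mathcal V^+=\cos^{b-1}u\cdot\mathcal G_b\ \subset\ \mathcal G=\mathcal G_{2b-1}.
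$$
We have $\dim\mathcal V=b$ and $\dim\mathcal V^+=b+1$. The functions in $\mathcal V$ vanish at the endpoints of $J$, so their extensions by zero are Lipschitz.

If $f,g\in\mathcal G$, then $f\bar g$ is a trigonometric polynomial with period $\ell$ of degree at most $2b-1<M$. Therefore, for all but one $x\in[0,\e)$, the sampling map
$$
S_x:\mathcal G\to\mathbb C^M,\qquad S_xf=\big(\e^{1/2}f(y)\big)_{y\in J\cap(x+\e\Z)},
$$
is an isometry. We disregard the exceptional $x$, for which $x+\e\Z$ contains the endpoints of $J$. If an operator $A$ on $\mathcal G$ is identified with its integral kernel, then $(\e A)^{(x)}=S_xAS_x^*$.

Let $\Pi$ be the orthogonal projection of $\mathcal G$ onto $\mathcal V$, and put $e=\Op(\e\Pi)$. The corresponding matrices $e^{(x)}=S_x\Pi S_x^*$ are projections of rank $b$. Hence $e$ is a projection, $e\le\mathbf1_J$ and $\tau(e)=b\e$.

{\it Step 2. The derivative $\delta_1e$.} The operator $\partial=d/du$ on $\mathcal G$ is skew-adjoint and has norm $2b-1$. If $f=\cos^bu\cdot g\in\mathcal V$, then
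\begin{equation}\label{ladder}
\partial f+b\tan u\cdot f=\cos^bu\cdot\partial g\in\mathcal V\qquad\mbox{and}\qquad\tan u\cdot f\in\mathcal V^+.
\end{equation}
Thus $B=(1-\Pi)\partial\Pi$ has rank at most one, and $\|B\|_{\bS_1}\le2b$. By \eqref{der}, the matrices of $\delta_1e$ are
$$
(\pi/\ell)S_x[\partial,\Pi]S_x^*=(\pi/\ell)S_x(B+B^*)S_x^*.
$$
Their trace norms do not exceed $4\pi b/\ell\le13L$.

{\it Step 3. The derivative $\delta_2e$.} Let $Y$ be the diagonal matrix with entries $\tan(\pi y/\ell)$, $y\in J\cap(x+\e\Z)$. It follows from \eqref{ladder} that
$$
(1-e^{(x)})Ye^{(x)}=-b^{-1}S_xBS_x^*,
$$
and so $\|[Y,e^{(x)}]\|_{\bS_1}\le4$. Now we use a standard operator Lipschitz estimate. By Duhamel's formula, $\|[\sin\xi Y,Z]\|_{\bS_1}\le\xi\|[Y,Z]\|_{\bS_1}$ for every matrix $Z$ and every $\xi>0$. Since $\arctan\lambda=\int_0^\infty e^{-\xi}\xi^{-1}\sin(\xi\lambda)\,d\xi$, we conclude that
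$$
\|[\arctan Y,e^{(x)}]\|_{\bS_1}\le\|[Y,e^{(x)}]\|_{\bS_1}\le4.
$$
By \eqref{der}, the matrices of $\delta_2e$ are $\pm2iqM[\arctan Y,e^{(x)}]$. Their trace norms do not exceed $8qM\le13L$.

{\it Step 4. The Sobolev norm.} By \eqref{Lp}, $\|\delta_je\|_1\le C\e L$ and $\|\delta_je\|_2^2\le C\e L^2$ for $j=1,2$. Since $\|\alpha_he-e\|\le1$, we have $\|\alpha_he-e\|_2^2\le\|\alpha_he-e\|_1\le2b\e$. Consequently,
$$
\|\alpha_he-e\|_2^2\le C\e\min\{L^2|h|^2,\ L|h|,\ b\}.
$$
Substituting this in \eqref{gag}, we obtain
$$
[e]_s^2\le C\e L^{2s}\Big(\int_0^1r^{1-2s}dr+\int_1^br^{-2s}dr+b\int_b^\infty r^{-1-2s}dr\Big).
$$
The expression in parentheses is at most $C$ if $s>1/2$, and at most $C\log(1+b)$ if $s=1/2$. It remains to observe that $\e L^{2s}=b^sq^s\e^{1-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suf}]
Let $\rho=m+\sum b_n\e_n$, where \eqref{cost} holds. We may assume that $0<\rho<1$. Put $\gamma=\frac13\min\{\rho,1-\rho\}$. By \eqref{small}, there is $N$ such that
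$$
|b_n|q_n\e_n\le1/4\quad\mbox{for}\quad n>N\qquad\mbox{and}\qquad\sum_{n>N}1/q_n<\gamma.
$$
Then $\rho_0=\rho-\sum_{n>N}b_n\e_n$ belongs to $\Z+\theta\Z$, and $2\gamma<\rho_0<1-2\gamma$.

We start with a Rieffel projection of trace $\rho_0$. Let
$$
\varphi(y)=\begin{cases}
\sin\dfrac{\pi y}{2\gamma},&0\le y\le\gamma,\\[2mm]
1,&\gamma\le y\le\rho_0,\\[1mm]
\cos\dfrac{\pi(y-\rho_0)}{2\gamma},&\rho_0\le y\le\rho_0+\gamma,
\end{cases}
$$
and let $\varphi=0$ elsewhere. Then $\sum_j\varphi(y-j\rho_0)^2=1$. Put $P_0=\Op(\varphi(y)\varphi(z))$, where $\Op$ is taken with $\e=\rho_0$ and $J=[0,\rho_0+\gamma]$. The matrices of $P_0$ are projections of rank one, so $P_0$ is a projection of class $H^1$ and $\tau(P_0)=\rho_0$. Moreover,
$$
\mathbf1_{(\gamma,2\gamma)}P_0=\mathbf1_{(\gamma,2\gamma)}\qquad\mbox{and}\qquad\mathbf1_{(1-\gamma,1)}P_0=0.
$$

For the indices $n>N$ with $b_n\ne0$ we choose disjoint arcs of lengths $1/q_n$. We place the $n$th arc in $(\gamma,2\gamma)$ if $b_n<0$ and in $(1-\gamma,1)$ if $b_n>0$. Let $e_n$ be the projection given by Lemma \ref{drop} for this arc and for the parameters $|b_n|$, $q_n$, $\e_n$. Then
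$$
P=P_0-\sum_{n>N,\ b_n<0}e_n+\sum_{n>N,\ b_n>0}e_n
$$
is a projection and $\tau(P)=\rho$. Since $[e_n]_s^2\le C\kappa_s(b_n)q_n^sq_{n+1}^{s-1}$, both sums belong to $H^s$ by Lemma \ref{orth} and \eqref{cost}.
\end{proof}

\section{\bf The critical exponent and the Chern number}

We first consider the case $s=1$. The approximation argument below is a noncommutative form of the argument of Schoen and Uhlenbeck \cite{SU}, see also \cite{BN}.

\begin{thm}\label{H1}
Relations {\em\eqref{tknn}} hold for every projection $P$ of class $H^1$.
\end{thm}

\begin{proof}
Let $T_t=\exp t(\delta_1^2+\delta_2^2)$ and $X_t=T_tP$. Since $T_t$ is an average of the automorphisms $\alpha_h$, we have $(T_tZ)^2\le T_t(Z^2)$ for self-adjoint $Z\in L^2(\M)$. Put $Y=(\delta_1P)^2+(\delta_2P)^2\in L^1(\M)$. Differentiating $T_r(X_{t-r}^2)$ with respect to $r$, we get
$$
0\le X_t-X_t^2=2\int_0^tT_r\Big(\sum_{j=1}^2(T_{t-r}\delta_jP)^2\Big)dr\le2t\,T_tY.
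$$
As $\widehat Y(k)\to0$ when $|k|\to\infty$, we have
$$
\|T_tY\|\le\sum_ke^{-4\pi^2t|k|^2}|\widehat Y(k)|=o(1/t),\qquad t\to0.
$$
Hence $\|X_t-X_t^2\|\to0$.

Let $F\in C_c^\infty(\R)$ be equal to $0$ near $0$ and to $1$ near $1$. For small $t$, the operator $P_t=F(X_t)$ is a Riesz projection of the smooth self-adjoint element $X_t$, and so it is a smooth projection. Also, $\|P_t-X_t\|\to0$, whence $P_t\to P$ in $L^2(\M)$. Writing $F(\lambda)=\int\phi(\xi)e^{i\xi\lambda}d\xi$ with a Schwartz function $\phi$, we have
$$
\delta_jP_t=\int_\R i\xi\phi(\xi)\int_0^1e^{ir\xi X_t}(\delta_jX_t)e^{i(1-r)\xi X_t}\,dr\,d\xi.
$$
Here $X_t\to P$ boundedly in the strong operator topology, and $\delta_jX_t\to\delta_jP$ in $L^2(\M)$. By dominated convergence, $\delta_jP_t$ converges in $L^2(\M)$. The limit is $\delta_jP$, since $\delta_j$ is closed. Thus $\tau(P_t)\to\tau(P)$ and $\Ch(P_t)\to\Ch(P)$, and we can pass to the limit in \eqref{tknn}.
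\end{proof}

We can now give the complete answer to the problem stated in the Introduction.

\begin{thm}\label{main}
Let $\theta$ be irrational. The set of traces of projections of class $H^s$ in $\M$ is equal to
\newline
{\em(i)} $[0,1]$ if $0<s<1/2$;
\newline
{\em(ii)} $\Gamma_s(\theta)\cap[0,1]$ if $1/2\le s<1$;
\newline
{\em(iii)} $(\Z+\theta\Z)\cap[0,1]$ if $s\ge1$.
\newline
For $s\ge1/2$ this set has Lebesgue measure zero.
\end{thm}

\begin{proof}
For $s<1/2$ the indicator of any arc belongs to $H^s$, which gives (i). Statement (ii) combines Theorems \ref{nec} and \ref{suf}. Statement (iii) follows from Theorem \ref{H1} and the fact that Rieffel's projections can be taken smooth. Finally, let $E$ be the set of $\rho\in[0,1]$ with $\dz{q_n\rho}\to0$. Then $\int_Ee^{2\pi iq_n\rho}d\rho\to|E|$, and so $|E|=0$ by the Riemann--Lebesgue lemma. By Theorem \ref{nec}, $E$ contains the traces of all projections of class $H^{1/2}$.
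\end{proof}

\begin{thm}\label{crit}
Let $0<s<1$. The following are equivalent:
\newline
{\em(i)} $\tau(P)\in\Z+\theta\Z$ for every projection $P$ of class $H^s$;
\newline
{\em(ii)} the set of traces of projections of class $H^s$ is countable;
\newline
{\em(iii)} the trace is locally constant on the set of projections with the norm of $H^s$;
\newline
{\em(iv)} there is $c(\theta,s)>0$ such that $|\theta-p/q|\ge c(\theta,s)\,q^{-1/(1-s)}$ for all fractions $p/q$.
\end{thm}

\begin{proof}
If $s<1/2$, all four statements are false: (iv) by Dirichlet's theorem, and the others because of indicators of arcs. So let $s\ge1/2$, and put $\omega_n=q_n^sq_{n+1}^{s-1}$. The number $|\theta-p_n/q_n|$ is comparable with $1/(q_nq_{n+1})$, while $|\theta-p/q|\ge1/(2q^2)$ if $p/q$ is not a convergent. Hence (iv) means that $\inf\omega_n>0$.

Suppose that $\inf\omega_n=0$. Choose indices $n_1\ge2$, $n_{i+1}\ge n_i+4$, with $\sum\omega_{n_i}<\infty$. Then $\e_{n_{i+1}}\le\e_{n_i}/4$. So the sums of the subseries of $\sum\e_{n_i}$ are distinct points of $\Gamma_s(\theta)\cap[0,1]$, and (i) and (ii) fail by Theorem \ref{suf}. Moreover, $q_{n_i}\e_{n_i}\to0$, and Lemma \ref{drop} with $b=1$ produces nonzero projections that tend to $0$ in $H^s$. Thus (iii) fails as well.

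Suppose now that $\inf\omega_n>0$. Then \eqref{cost} allows only finitely many nonzero $b_n$, which gives (i) and (ii). To prove (iii), let projections $P_i$ tend to $P$ in $H^s$. We use the notation of the proof of Theorem \ref{nec}. The function $X\mapsto R_X(t)^{1/2}$ is a seminorm that does not exceed $C[X]_s$. Hence $\sup_iR_{P_i}(t)\to0$ as $t\to0$. By \eqref{eta} and \eqref{digit}, we can choose one $N$ for all $i$, so large that in the expansion \eqref{exp} of $\tau(P_i)$ all $b_n$ with $n>N$ vanish. Since $0\le r_n\le q_n$, the numbers $\tau(P_i)$ then lie in a finite set. They tend to $\tau(P)$, and so $\tau(P_i)=\tau(P)$ for large $i$.
\end{proof}

Let $\mu(\theta)\in[2,\infty]$ be the irrationality exponent of $\theta$. Theorem \ref{crit} shows that gap labelling holds in $H^s$ for $s>1-1/\mu(\theta)$ and fails for $s<1-1/\mu(\theta)$. It also shows that under condition (iv) the Chern number extends from $H^1$ to a locally constant integer-valued function on the projections of class $H^s$. Indeed, by Theorem \ref{H1}, the coefficient of $\theta$ in $\tau(P)$ is such an extension.

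Finally, let us explain the meaning of the case $s=1/2$. The algebra $\M$ acts on $L^2(\M)=\ell^2(\Z^2)$ as the algebra of all bounded operators that commute with the magnetic translations of flux $\theta$. A projection $P\in\M$ defines a state of free fermions with density $\tau(P)$. The variance of the number of particles in a square $\Lambda_n$ of side $n$ is
$$
\operatorname{Var}_n(P)=\sum_{k\in\Lambda_n,\ l\notin\Lambda_n}|\widehat P(k-l)|^2.
$$

\begin{cor}
Let $\rho\in[0,1]$. A projection $P\in\M$ with $\tau(P)=\rho$ and $\operatorname{Var}_n(P)=O(n)$ exists if and only if $\rho\in\Gamma_{1/2}(\theta)$. For all other $\rho$, every projection of trace $\rho$ satisfies $\operatorname{Var}_n(P)/n\to\infty$. If $\theta$ is badly approximable, the latter conclusion holds for every $\rho\notin\Z+\theta\Z$.
\end{cor}

\begin{proof}
The coefficient of $|\widehat P(k)|^2$ in $\operatorname{Var}_n(P)/n$ does not exceed $|k_1|+|k_2|$ and tends to this number. Hence $\operatorname{Var}_n(P)/n\to\sum(|k_1|+|k_2|)|\widehat P(k)|^2$, and the limit is finite if and only if $P\in H^{1/2}$. It remains to apply Theorems \ref{main} and \ref{crit}.
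\end{proof}

\end{document}
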